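\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}
\title{The Entanglement-Assisted Reliability Function of an Unknown
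Quantum Channel Is Single-Letter Above the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider entanglement-assisted communication over an unknown memoryless quantum channel. The channel belongs to a family that is closed under changes of the input basis and of the output basis. The capacity of this model is known, and we determine its error exponent. We construct one sequence of codes that depends only on the rate and the dimensions, and we derive a single-letter exponent that it achieves on every finite-dimensional channel. We then prove a sphere-packing bound for arbitrary codes, which matches this exponent above a critical rate. Gallager's function is replaced by the log-determinant of a tilted Stinespring isometry. The result identifies the largest fraction of the known-channel exponent that is universally achievable. An example shows that this fraction can be less than one at every rate below capacity, even when no capacity is lost. With non-signaling assistance, the sphere-packing bound is exact at all but countably many rates. Exact universal exponents were previously available for classical and classical-quantum channels.
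\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{code} for a discrete memoryless channel can be designed with almost no knowledge of the channel. Fixed composition codes with maximum mutual information decoding achieve the random coding exponent of all channels at once. Above the critical rate, this exponent meets the sphere-packing bound for the given composition \cite[Ch.~10]{CK}. The subject of this paper is the corresponding problem for channels whose input and output are both quantum.

Universality does have a price in some problems. Huleihel, Weinberger and Merhav \cite{HWM} showed this for erasure/list decoding, within the competitive minimax framework of Merhav and Feder \cite{MF}. Their argument has two steps. First, the worst case over the family is replaced by a mixture of channels. This leaves a single decoding problem, whose metric depends only on a joint type. Second, that problem is evaluated exactly, one joint type at a time. Since nothing is lost in the exponent, the calculation gives a converse as well as a decoder. We follow the same two steps.

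For classical-quantum channels, the reliability function of a known channel above the critical rate is given by the Petz--R\'enyi information \cite{Dalai,Renes,LY}. Hayashi \cite{Hayashi} constructed universal codes for such channels and left the improvement of their exponent as a problem. Recently, Watanabe, Hayashi, Matsuura and Cheng \cite{WHMC} proved that the known-channel exponent is not universally achievable, and that the optimal universal exponent at high rates is given by the sandwiched R\'enyi information. Theirs is the closest work to the present one.

For channels with a quantum input, the natural counterpart of Shannon's problem is entanglement-assisted communication \cite{BSST}. Its capacity for an unknown channel was found in \cite{BGW,BJK}. For a \emph{known} channel, Beigi and Tomamichel \cite{BT} achieved a sandwiched R\'enyi exponent, and Cheng and Liu \cite{CL} improved it to a Petz--R\'enyi exponent. A matching converse is listed as open in \cite{CL}. One obstacle is that a codeword may be entangled across all channel uses, so the usual reduction to a fixed composition is unavailable. To our knowledge, the reliability function for an \emph{unknown} quantum channel has also remained open.

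We solve the latter problem above the critical rate, for families that single out no basis at the input or at the output. The main conclusions are these:
\begin{enumerate}
\item For every finite-dimensional channel known up to its two bases, the reliability function above the critical rate has a single-letter formula. No covariance or commutativity is assumed.
\item One sequence of codes attains this formula for all channels simultaneously.
\item The formula can be strictly smaller than the known-channel exponent at all rates below a common capacity.
\item With non-signaling assistance, a single-letter formula holds at all but countably many rates.
\end{enumerate}

Several of the tools are borrowed. Triples of Young diagrams were used as joint types of a quantum channel in \cite{Harrow,BDHSW}. Coding in irreducible representations of the symmetric group is familiar from communication without a shared reference frame \cite{BRS}, and it underlies the universal quantum codes of \cite{Rizzo}. Our converse uses a test channel, as in \cite{Har}, and an intermediate value argument, as in \cite{SGB}. Its main new step is Lemma~\ref{lem:select}. That lemma builds a connected set of test channels and test inputs, and uses it to show that no input type beats the uniform one.

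Section~\ref{sec:not} fixes notation, and Section~\ref{sec:model} describes the model and the facts that we quote. Section~\ref{sec:res} states the main theorem, compares it with earlier bounds, and gives two examples. Section~\ref{sec:ns} treats non-signaling assistance. The proofs are in Section~\ref{sec:proofs} and the appendices.

\section{Notation Conventions}\label{sec:not}
All Hilbert spaces are finite-dimensional, and logarithms are natural. The channel input and output are $A$ and $B$, and $d\triangleq\dim A\ge2$. We write $A^n$ for $A^{\otimes n}$. The maximally mixed state of a system $X$ is $\pi_X$, and $\pi\triangleq\pi_A$. Entropy and relative entropy, of states or of probability vectors, are $H(\cdot)$ and $D(\cdot\|\cdot)$. The R\'enyi entropy of order $\alpha$ is $H_\alpha$, and $h$ is the binary entropy function. The vector $\spec\rho$ lists the eigenvalues of $\rho$ in non-increasing order. For $q>0$, $\|X\|_q\triangleq(\Tr|X|^q)^{1/q}$.

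For a channel $\cN$ from $A$ to $B$, we denote by $V:A\to B\otimes F$ a minimal Stinespring isometry. Thus $\cN(\rho)=\Tr_FV\rho V^\dagger$, and the complementary channel is $\cN^c(\rho)=\Tr_BV\rho V^\dagger$. Minimality means that $\cN^c(\pi)>0$. It determines $V$ up to a unitary on $F$, and it implies $\dim F\le d\dim B$. The mutual information is
\[
I(\rho,\cN)\triangleq H(\rho)+H(\cN(\rho))-H(\cN^c(\rho)).
\]
The letters $\sigma$ and $\eta$ always denote \emph{positive definite} states on $B$ and on $F$, respectively. A factor $\poly(n)$ is bounded by a polynomial in $n$ that does not depend on the channel.

\section{Model Formulation and Short Background}\label{sec:model}
\subsection{Known Channel}
An entanglement-assisted code $\cC$ of length $n$ and rate $R>0$ has $M=\lceil e^{nR}\rceil$ equiprobable messages. The two parties share an arbitrary state, of which the receiver holds a system $Z$. To send $m$, the transmitter maps its share into $A^n$, producing a state $\zeta^m$ on $A^nZ$. The receiver applies a measurement $\{\Lambda_m\}$ to $B^nZ$. The error probability is
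\[
P_e(\cC,\cN)\triangleq\frac1M\sum_{m}\Tr\big[(\one-\Lambda_m)(\cN^{\otimes n}\otimes\id)(\zeta^m)\big].
\]
The marginal $\zeta^m_Z$ does not depend on $m$, and therefore
\begin{equation}\label{eq:nosig}
\sum_m\Tr\big[\Lambda_m(X\otimes\zeta^m_Z)\big]=\Tr X\qquad\text{for every operator $X$ on $B^n$.}
\end{equation}

Let $\theta$ be the state on $A'B$ obtained by applying $\cN$ to a purification of $\rho$ on $A'A$. For $\alpha\in[1/2,1)$, the Petz and sandwiched R\'enyi informations are
\begin{align*}
I_\alpha(\rho,\cN)&\triangleq\inf_\sigma\frac1{\alpha-1}\log\Tr\big[\theta^\alpha(\theta_{A'}\otimes\sigma)^{1-\alpha}\big],\\
\tilde I_\alpha(\rho,\cN)&\triangleq\inf_\sigma\frac1{\alpha-1}\log\Tr\Big[\big((\theta_{A'}\otimes\sigma)^{\frac{1-\alpha}{2\alpha}}\theta\,(\theta_{A'}\otimes\sigma)^{\frac{1-\alpha}{2\alpha}}\big)^\alpha\Big].
\end{align*}
Both tend to $I(\rho,\cN)$ as $\alpha\to1$ \cite{HT}. Cheng and Liu \cite{CL} proved that, for every $\rho$, codes designed for $\cN$ achieve the exponent
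\begin{equation}\label{eq:CL}
\max_{0\le s\le1}s\big[I_{1/(1+s)}(\rho,\cN)-R\big].
\end{equation}
The earlier exponent of \cite{BT} has $\tilde I$ in place of $I$.

\subsection{Unknown Channel}
Suppose now that the designer knows only a family $\cW$ containing the channel. The reliability function is
\begin{equation}\label{eq:rel}
E^*(R,\cW)\triangleq\limsup_{n\to\infty}-\frac1n\log\inf_{\cC}\sup_{\cN\in\cW}P_e(\cC,\cN).
\end{equation}
All our lower bounds also hold with $\liminf$. The \emph{orbit} $[\cN]$ consists of the channels
\[
\rho\mapsto U_B\,\cN(U_A\rho U_A^\dagger)\,U_B^\dagger,
\]
where $U_A$ and $U_B$ are arbitrary unitaries, fixed throughout the block. We call $\cW$ \emph{basis-independent} if it is a union of orbits. A single orbit describes a channel whose noise is known, but whose input and output are not aligned with the reference frames of the users. A family defined by constraints on capacities, or on the spectrum of the Choi state, is also basis-independent.

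In the spirit of \cite{MF,HWM}, a function $e:\cW\to[0,\infty)$ is \emph{universally achievable} at rate $R$ if some sequence of codes satisfies
\[
\limsup_{n\to\infty}\frac1n\log\sup_{\cN\in\cW}\frac{P_e(\cC_n,\cN)}{\exp\{-n\,e(\cN)\}}\le0.
\]
For a benchmark $b:\cW\to(0,\infty)$, let $\xi^*(R)$ be the supremum of all $\xi\ge0$ for which $\xi b$ is universally achievable. The main benchmark is the known-channel reliability function, which is constant on orbits.

\subsection{Quantum Types}
Let $k_0\triangleq d\dim B$ and $\kappa\triangleq(n+k_0)^{k_0^2}$. For $k\le k_0$, Schur--Weyl duality gives
\[
(\mathbb C^k)^{\otimes n}=\bigoplus_\lambda\cU_\lambda\otimes\cS_\lambda .
\]
Here $\lambda$ runs over Young diagrams with $n$ boxes and at most $k$ rows. The unitaries $U^{\otimes n}$ act irreducibly on $\cU_\lambda$, and the permutations act irreducibly on $\cS_\lambda$. Let $P_\lambda$ be the projector onto the summand, with $P_\lambda=0$ if $\lambda$ has more than $k$ rows. Let $d_\lambda\triangleq\dim\cS_\lambda$. We use the following standard facts \cite{Harrow,KW,CM}.
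\begin{enumerate}
\item[(F1)] There are at most $\kappa$ diagrams. Moreover, $\dim\cU_\lambda\le\kappa$ and $e^{nH(\lambda/n)}/\kappa\le d_\lambda\le e^{nH(\lambda/n)}$.
\item[(F2)] Every ordered orthonormal basis of $\mathbb C^k$ determines a highest weight unit vector $v\in\cU_\lambda$. If $X=\diag(x_1,\ldots,x_k)$ in this basis, then $X^{\otimes n}$ acts on $v\otimes\cS_\lambda$ as the scalar $\prod_ix_i^{\lambda_i}$.
\item[(F3)] If $\lambda=(n/k,\ldots,n/k)$, then $\dim\cU_\lambda=1$, and $X^{\otimes n}$ acts on the summand as $(\det X)^{n/k}$.
\item[(F4)] For every state $\beta$, $\Tr[P_\lambda\beta^{\otimes n}]\le\kappa\,e^{-nD(\lambda/n\|\spec\beta)}$.
\item[(F5)] In a suitable orthonormal basis of $\cS_\lambda$, all permutations act by real matrices.
\end{enumerate}

\section{Results}\label{sec:res}
\subsection{Exact formula for the reliability function}
For $s\ge0$, define a positive definite operator on $A$ by
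\begin{equation}\label{eq:K}
K=K(s,\sigma,\eta)\triangleq V^\dagger(\sigma^s\otimes\eta^{-s})V.
\end{equation}
Our analogue of Gallager's function is
\begin{equation}\label{eq:E0}
E_0(s,\sigma,\cN)\triangleq\sup_\eta\Big[s\log d-\frac1d\log\det K(s,\sigma,\eta)\Big],\qquad
E_0(s,\cN)\triangleq\inf_\sigma E_0(s,\sigma,\cN).
\end{equation}
For real $R$, the random coding and sphere-packing exponents are
\begin{align}
\Er(R,\cN)&\triangleq\max_{0\le s\le1}\big[E_0(s,\cN)-sR\big],\\
\Esp(R,\cN)&\triangleq\inf_\sigma\sup_{s\ge0}\big[E_0(s,\sigma,\cN)-sR\big].
\end{align}
Both are constant on orbits. The critical rate $\Rcr(\cN)$ is the left derivative of $E_0(s,\cN)$ at $s=1$. We omit $\cN$ when it is clear from the context. The next lemma is proved in Appendix~\ref{app:prop}.

\begin{lemma}\label{lem:prop}
For every channel $\cN$:
\begin{enumerate}
\item[(a)] $E_0(s,\sigma)$ and $E_0(s)$ are finite, continuous and concave in $s\ge0$. For $s\le1$, $E_0(s,\sigma)$ is convex in $\sigma$.
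\item[(b)] For $0<s\le1$, $s\tilde I_{1/(1+s)}(\pi,\cN)\le E_0(s)\le sI(\pi,\cN)$. Hence $\Er(R)>0$ if and only if $R<I(\pi,\cN)$.
\item[(c)] $\Rcr<I(\pi,\cN)$, unless the range of $V$ is spanned by eigenvectors of $\cN(\pi)\otimes\cN^c(\pi)^{-1}$.
\item[(d)] $\Esp(R)=\Er(R)$ for all $R>\Rcr$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:main}
Let $R>0$.
\begin{enumerate}
\item[(i)] There are entanglement-assisted codes $\cC_n$ of rate $R$, depending only on $n$, $R$, $d$ and $\dim B$, such that
\[
P_e(\cC_n,\cN)\le\poly(n)\,e^{-n\Er(R,\cN)}\qquad\text{for every channel $\cN$.}
\]
\item[(ii)] For every channel $\cN$ and every $R'<R$, $E^*(R,[\cN])\le\Esp(R',\cN)$.
\item[(iii)] For every channel $\cN$ with $\Rcr(\cN)<R$,
\begin{equation}\label{eq:main}
E^*(R,[\cN])=\max_{0\le s\le1}\inf_\sigma\sup_\eta\Big[s(\log d-R)-\frac1d\log\det V^\dagger(\sigma^s\otimes\eta^{-s})V\Big].
\end{equation}
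\end{enumerate}
\end{theorem}

The same codes are optimal for all the orbits in (iii), so these orbits do not have to be traded against each other. This solves the minimax and the competitive minimax problems together.

\begin{corollary}\label{cor:family}
Let $\cW$ be basis-independent.
\begin{enumerate}
\item[(a)] $E^*(R,\cW)\ge\inf_{\cN\in\cW}\Er(R,\cN)$. Equality holds if the infimum is unchanged when restricted to channels with $\Rcr(\cN)<R$.
\item[(b)] Suppose that $\Rcr(\cN)<R$ for all $\cN\in\cW$. A function $e$ that is constant on orbits is universally achievable if and only if $e(\cN)\le\Er(R,\cN)$ on $\cW$. In particular, for any benchmark that is constant on orbits,
\[
\xi^*(R)=\inf_{\cN\in\cW}\frac{\Er(R,\cN)}{b(\cN)}.
\]
\end{enumerate}
\end{corollary}

\subsection{Discussion and Comparison with Previous Results}
The capacity of a family is $\max_\rho\inf_{\cN\in\cW}I(\rho,\cN)$ \cite{BGW,BJK}. For an orbit it equals $I(\pi,\cN)$, by concavity in $\rho$. Thus $\Er$ is positive at all rates below capacity. By Lemma~\ref{lem:prop}(c), formula \eqref{eq:main} covers an interval of such rates, except for degenerate channels such as the noiseless one.

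By Lemma~\ref{lem:prop}(b), our universal code is at least as good as the exponent that \cite{BT} obtains for the input $\pi$ with full channel knowledge. The construction extends to any input state, which gives a bound for families with no symmetry.

\begin{theorem}\label{th:rho}
For every state $\rho$ on $A$ and every $R>0$, there are entanglement-assisted codes, independent of the channel, such that for every $\cN$,
\[
P_e(\cC_n,\cN)\le\poly(n)\exp\Big\{-n\max_{0\le s\le1}s\big[\tilde I_{1/(1+s)}(\rho,\cN)-R\big]\Big\}.
\]
\end{theorem}

Two questions are not settled here. At rates $R\le\Rcr$, Theorem~\ref{th:main} gives only bounds, as in the classical case. Also, the converse needs both bases to be unknown, so it does not determine the reliability function of a known channel.

The calculations for the following examples are in Appendix~\ref{app:ex}.

\begin{example}\label{ex:ad}
The amplitude damping channel with parameter $\gamma\in(0,1)$ has $V\ket0=\ket{00}$ and $V\ket1=\sqrt{1-\gamma}\ket{10}+\sqrt\gamma\ket{01}$. For $0\le s\le1$,
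\begin{equation}\label{eq:ad}
E_0(s)=\min_{0\le t\le1}\Big\{\frac12D(t\|\gamma)+s\Big[\log2+h\Big(\frac{1-t}2\Big)-h\Big(\frac t2\Big)\Big]\Big\},
\end{equation}
where $D(t\|\gamma)$ is the binary divergence. Here $\Rcr<I(\pi,\cN)$ for every $\gamma$.
\end{example}

\begin{example}\label{ex:pauli}
Let $X_0,\ldots,X_3$ be the identity and the Pauli matrices. Let $w$ be a probability vector with a unique largest entry $w_{\max}<1$. Take $V=\sum_i\sqrt{w_i}\,\ket i_B\otimes X_i$, so that $\cN$ is the complement of a qubit Pauli channel. Its capacity is $H(w)$, whether or not the bases are known. In this case $\Rcr=0$, and so for \emph{every} $R>0$,
\begin{equation}\label{eq:pu}
E^*(R,[\cN])=\max_{0\le s\le1}s\big[H_{1/(1-s)}(w)-R\big].
\end{equation}
For the known channel, \eqref{eq:CL} gives
\begin{equation}\label{eq:pk}
E^*(R,\{\cN\})\ge\max_{0\le s\le1}s\big[H_{1+s}(w)-R\big].
\end{equation}
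The entropy $H_\alpha(w)$ is strictly decreasing in $\alpha$, and $1/(1-s)>1+s$ for $0<s\le1$. Hence \eqref{eq:pu} is strictly smaller than the right side of \eqref{eq:pk} for all $0<R<H(w)$. As $R\to0$, the ratio of the two tends to $H_\infty(w)/H_2(w)$, which approaches $1/2$ as $w_{\max}\to1$.
\end{example}

\section{Coding With Non-Signaling Assistance}\label{sec:ns}
The gap at low rates disappears if entanglement is replaced by a general non-signaling correlation \cite{LM}. Such a code is again described by states $\zeta^m$ on $A^nZ$ and a measurement $\{\Lambda_m\}$ on $B^nZ$. Now $Z$ is internal to the correlation, and $\zeta_Z^m$ may depend on $m$. The requirement is that no information passes without the channel:
\[
\Tr_Z\big[\Lambda_{m'}(\one\otimes\zeta_Z^m)\big]\quad\text{does not depend on $m$, for each $m'$.}
\]
This implies \eqref{eq:nosig}. Let $E^*_{\mathrm{ns}}$ be defined by \eqref{eq:rel} for this larger class of codes.

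\begin{theorem}\label{th:ns}
Let $\cW$ be basis-independent, and let $\Esp(R,\cW)\triangleq\inf_{\cN\in\cW}\Esp(R,\cN)$. For all $R>0$ and $R'<R<R''$,
\[
\Esp(R'',\cW)\le E^*_{\mathrm{ns}}(R,\cW)\le\Esp(R',\cW).
\]
Since $\Esp(\cdot,\cW)$ is monotone, it equals $E^*_{\mathrm{ns}}(\cdot,\cW)$ at all but countably many rates.
\end{theorem}

For a known classical-quantum channel and activated non-signaling assistance, a result of this kind, in terms of the Petz--R\'enyi information, was proved in \cite{OTB}.

\section{Proofs}\label{sec:proofs}
We first bound the error probability on both sides in terms of the distribution of a joint type. We then estimate that distribution from above and from below.

\subsection{Reduction to joint types}
Fix a diagram $\lambda$ for $A^n$ and a state $\tau$ on $\cU_\lambda$, and let $\omega\triangleq\tau\otimes\pi_{\cS_\lambda}$. With $P_\mu$ acting on $B^n$ and $P_\nu$ on $F^n$, define
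\[
p(\mu,\nu)\triangleq\Tr\big[(P_\mu\otimes P_\nu)V^{\otimes n}\omega V^{\dagger\otimes n}\big],\qquad
g(\mu,\nu)\triangleq\frac{d_\lambda d_\mu}{d_\nu}.
\]
By (F1), $\frac1n\log g$ plays the role of the empirical mutual information.

Let $\bar A$ be a copy of $\cS_\lambda$, and let $\Phi$ be the maximally entangled state on $\cS_\lambda\otimes\bar A$ in the basis of (F5). Put $\Theta\triangleq(\cN^{\otimes n}\otimes\id)(\tau\otimes\Phi)$. Let permutations act simultaneously on $B^n$ and $\bar A$, and let $Q_\nu$ be the isotypic projectors of this action. They commute with the $P_\mu$. Hence the operators $\Pi_{\mu\nu}\triangleq P_\mu Q_\nu$ are mutually orthogonal projectors that sum to $\one$. They do not depend on the channel.

\begin{lemma}\label{lem:block}
Let $\Theta_{\mu\nu}\triangleq\Pi_{\mu\nu}\Theta\,\Pi_{\mu\nu}$. Then
\begin{gather}
\Theta_{\mu\nu}=\Tr_{F^n}\big[(P_\mu\otimes P_\nu)V^{\otimes n}(\tau\otimes\Phi)V^{\dagger\otimes n}(P_\mu\otimes P_\nu)\big],\label{eq:b1}\\
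\Tr_{B^n}\Theta_{\mu\nu}=p(\mu,\nu)\,\pi_{\bar A},\qquad
\Theta_{\mu\nu}\le\frac{p(\mu,\nu)}{d_\nu}\,\Pi_{\mu\nu}.\label{eq:b2}
\end{gather}
At most $\kappa$ of the $Q_\nu$ are nonzero, and
\begin{equation}\label{eq:b3}
\Tr\Pi_{\mu\nu}\le\kappa d_\nu,\qquad
\Tr_{\bar A}\Pi_{\mu\nu}=t_{\mu\nu}P_\mu\quad\text{with}\quad t_{\mu\nu}\le\kappa d_\nu/d_\mu.
\end{equation}
\end{lemma}
\begin{proof}
For $u\in\cU_\lambda$, the vector $\psi=V^{\otimes n}(u\otimes\ket\Phi)$ is invariant under simultaneous permutations of $B^n$, $F^n$ and $\bar A$. So applying a permutation to $B^n\bar A$ has the same effect on $\psi$ as applying its inverse to $F^n$. An isotypic projector is a sum of permutations weighted by a character, and a permutation has the same character as its inverse. Therefore $Q_\nu\psi=P_\nu\psi$. This gives \eqref{eq:b1} and $\Tr\Theta_{\mu\nu}=p(\mu,\nu)$.

The operator $\Theta_{\mu\nu}$ commutes with the simultaneous permutations. By Schur's lemma, its marginal on $\bar A$ is a multiple of the identity. Since it is supported in the range of $Q_\nu$, each of its nonzero eigenvalues has multiplicity at least $d_\nu$. This proves \eqref{eq:b2}.

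As a representation of the permutations, $B^n\otimes\bar A$ is contained in $(B\otimes A)^{\otimes n}$. So (F1) bounds the number of nonzero $Q_\nu$ and gives $\Tr Q_\nu\le\kappa d_\nu$. Finally, $\Tr_{\bar A}\Pi_{\mu\nu}$ is supported on $\cU_\mu\otimes\cS_\mu$, and it commutes with all permutations and all $U_B^{\otimes n}$. It is therefore a multiple of $P_\mu$, and comparing traces bounds the multiple.
\end{proof}

Write $p_\lambda$ for $p$ when $\tau$ is maximally mixed, and let
\[
\Psi_n(\lambda)\triangleq\sum_{(\mu,\nu):\;g(\mu,\nu)\le M/(2\kappa^2)}p_\lambda(\mu,\nu).
\]

\begin{lemma}\label{lem:finite}
(a) For every $\lambda$ and $\tau$, there is an entanglement-assisted code $\cC$ such that for every $\cN$,
\begin{equation}\label{eq:ach}
P_e(\cC,\cN)\le\kappa^3\sum_{\mu,\nu}p(\mu,\nu)\min\Big\{1,\frac{\kappa^2M}{g(\mu,\nu)}\Big\}.
\end{equation}
(b) For every $\cN$ and every code that satisfies \eqref{eq:nosig},
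\begin{equation}\label{eq:conv}
\sup_{\cN'\in[\cN]}P_e(\cC,\cN')\ge\frac1{2\kappa}\min_\lambda\Psi_n(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
(a) The decoding metric is the positive definite operator $G\triangleq\sum_{\mu,\nu}g(\mu,\nu)\Pi_{\mu\nu}$. By \eqref{eq:b3},
\begin{equation}\label{eq:G}
d_\lambda^{-1}\Tr_{\bar A}G\le\kappa^2\one .
\end{equation}
The parties share $\Phi$, together with independent and uniformly distributed Heisenberg--Weyl operators $W_1,\ldots,W_M$ on $\bar A$. This finite common randomness is part of the shared state. To send $m$, the transmitter applies $W_m^{T}$ to $\cS_\lambda$, adjoins $\tau$, and transmits the result. The receiver then holds $W_m\Theta W_m^\dagger$. It uses the measurement
\[
\Lambda_m=\bar G^{-1/2}G_m\bar G^{-1/2},\qquad G_m\triangleq W_mGW_m^\dagger,\qquad\bar G\triangleq\sum_{m'}G_{m'}.
\]

Let $u$ be a unit vector in the range of $W_m\Pi_{\mu\nu}W_m^\dagger$. It is an eigenvector of $G_m$ with eigenvalue $g=g(\mu,\nu)$, so $G_m\ge g\proj u$. By Jensen's inequality (compare the pure-state bound in \cite{Mon}),
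\[
\langle u|\Lambda_m|u\rangle\ge g\,\langle u|\bar G^{-1/2}|u\rangle^2\ge\frac{g}{\langle u|\bar G|u\rangle}\ge1-\frac1g\sum_{m'\ne m}\langle u|G_{m'}|u\rangle .
\]
Given $W_m$, each competing $G_{m'}$ has mean $d_\lambda^{-1}\Tr_{\bar A}G\otimes\one$. By \eqref{eq:G}, the conditional mean of $\langle u|\one-\Lambda_m|u\rangle$ is at most $\min\{1,\kappa^2M/g\}$. The pinching inequality and \eqref{eq:b2} give
\[
\Theta\le\kappa^2\sum_{\mu,\nu}\Theta_{\mu\nu}\le\kappa^2\sum_{\mu,\nu}\frac{p(\mu,\nu)}{d_\nu}\Pi_{\mu\nu}.
\]
Now sum over an orthonormal basis of each range. Since $\Tr\Pi_{\mu\nu}\le\kappa d_\nu$, we obtain \eqref{eq:ach}.

(b) The worst-case error is at least the average error over Haar distributed $U_A$ and $U_B$. This average is the error over the single channel $\cT_B\circ\cN^{\otimes n}\circ\cT_A$, where
\[
\cT_A(X)=\int U^{\otimes n}XU^{\dagger\otimes n}\,dU=\sum_\lambda\pi_{\cU_\lambda}\otimes X_\lambda,\qquad X_\lambda\triangleq\Tr_{\cU_\lambda}[P_\lambda XP_\lambda],
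\]
and $\cT_B$ is defined in the same way. The map $\cT_B$ removes all terms that are off-diagonal in $\mu$, and the trace over $F^n$ removes those that are off-diagonal in $\nu$. So this channel is the sum of the completely positive maps $X\mapsto\cT_B(\cM_{\lambda\mu\nu}(X_\lambda))$, where
\[
\cM_{\lambda\mu\nu}(Y)\triangleq\Tr_{F^n}\big[(P_\mu\otimes P_\nu)V^{\otimes n}(\pi_{\cU_\lambda}\otimes Y)V^{\dagger\otimes n}(P_\mu\otimes P_\nu)\big].
\]
Each of these maps makes a non-negative contribution to the error.

By \eqref{eq:b1}, $(\cM_{\lambda\mu\nu}\otimes\id)(\Phi)=\Theta_{\mu\nu}$. Abbreviate $p=p_\lambda(\mu,\nu)$. Then \eqref{eq:b2} and $\Pi_{\mu\nu}\le P_\mu\otimes\one$ show that $\Tr\cM_{\lambda\mu\nu}(Y)=p\Tr Y$, and that
\[
Y\mapsto\frac{p\,d_\lambda}{d_\nu}(\Tr Y)P_\mu-\cM_{\lambda\mu\nu}(Y)
\]
is completely positive. Hence, on input $\zeta^m$, the term $(\lambda,\mu,\nu)$ of the output has trace $p\Tr[P_\lambda\zeta^m]$. It is bounded above by $(p\,d_\lambda/d_\nu)P_\mu\otimes\zeta_Z^m$, because $\cT_B(P_\mu)=P_\mu$.

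Let $q(\lambda)\triangleq\frac1M\sum_m\Tr[P_\lambda\zeta^m]$. By \eqref{eq:nosig} and $\Tr P_\mu\le\kappa d_\mu$, the contribution of this term to the error is at least
\[
p_\lambda(\mu,\nu)\Big[q(\lambda)-\frac{\kappa\,g(\mu,\nu)}M\Big].
\]
Choose $\lambda$ with $q(\lambda)\ge1/\kappa$, and keep the terms with $g(\mu,\nu)\le M/(2\kappa^2)$. This gives \eqref{eq:conv}.
\end{proof}

\subsection{Achievability}
\begin{lemma}\label{lem:upper}
For $n\ge2$ and all $\lambda,\tau,\mu,\nu$,
\begin{equation}\label{eq:up}
p(\mu,\nu)\le\kappa\sup_\sigma\inf_{s\ge0,\,\eta}\Big(\frac{4\kappa d_\mu}{d_\nu}\Big)^s\Tr\big[\omega K(s,\sigma,\eta)^{\otimes n}\big].
\end{equation}
If $\lambda=(n/d,\ldots,n/d)$, then
\begin{equation}\label{eq:uprect}
p(\mu,\nu)\le\kappa\,e^{-n\Esp(r)},\qquad r\triangleq\frac1n\log\big(4\kappa^2g(\mu,\nu)\big).
\end{equation}
\end{lemma}
\begin{proof}
For a unitary $U$ on $B$, let $v_U\in\cU_\mu$ be the highest weight vector for the basis formed by the columns of $U$. By Schur's lemma,
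\[
P_\mu=\dim\cU_\mu\int\proj{v_U}\otimes\one\,dU.
\]
Let $\sigma_U\triangleq(1-\frac1n)U\diag(\mu/n)U^\dagger+\frac1n\pi_B$. By (F2) and (F1), $\sigma_U^{\otimes n}$ acts on $v_U\otimes\cS_\mu$ as a scalar that is at least $\frac14e^{-nH(\mu/n)}\ge1/(4\kappa d_\mu)$. On the range of $P_\nu$, the eigenvalues of $\eta^{\otimes n}$ have multiplicity at least $d_\nu$, so they are at most $1/d_\nu$. Thus, for all $s\ge0$ and all $\eta$,
\[
\proj{v_U}\otimes\one\le(4\kappa d_\mu)^s(\sigma_U^s)^{\otimes n},\qquad P_\nu\le d_\nu^{-s}(\eta^{-s})^{\otimes n}.
\]
Insert these bounds into the definition of $p$, optimize $s$ and $\eta$ for each $U$, and integrate. This gives \eqref{eq:up}.

For the rectangular diagram, (F3) gives $\Tr[\omega K^{\otimes n}]=(\det K)^{n/d}$. Also $d_\lambda\ge d^n/\kappa$, so $4\kappa d_\mu/d_\nu\le e^{nr}d^{-n}$. Then \eqref{eq:uprect} follows from the definition of $\Esp$.
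\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Suppose first that $d$ divides $n$. Use the code of Lemma~\ref{lem:finite}(a) with $\lambda=(n/d,\ldots,n/d)$. For $0\le s\le1$ and $r$ as in \eqref{eq:uprect},
\[
\min\{1,\kappa^2M/g\}\le(4\kappa^4Me^{-nr})^s,\qquad\Esp(r)\ge E_0(s)-sr.
\]
The sum in \eqref{eq:ach} has at most $\kappa^2$ terms, so
\[
P_e(\cC,\cN)\le4\kappa^{10}M^se^{-nE_0(s,\cN)}.
\]
The code does not depend on $s$ or on $\cN$, so $s$ can be optimized for each channel. For general $n$, leave fewer than $d$ channel uses idle. This costs a constant factor, since $E_0(s)\le I(\pi,\cN)\le2\log d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rho}]
Let $0<s\le1$ and $\alpha=1/(1+s)$. We have $\Tr[\rho^{1+s}K]=\Tr[X\eta^{-s}]$, where $X\triangleq\Tr_B[\sigma^{s/2}V\rho^{1+s}V^\dagger\sigma^{s/2}]$. By the reverse H\"older inequality, the infimum over $\eta$ is $\|X\|_\alpha$. The operators $X$ and $(\theta_{A'}\otimes\sigma)^{s/2}\theta(\theta_{A'}\otimes\sigma)^{s/2}$ are complementary marginals of one vector, so they have the same nonzero eigenvalues. Therefore
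\begin{equation}\label{eq:sand}
\sup_\sigma\inf_\eta\Tr\big[\rho^{1+s}K(s,\sigma,\eta)\big]=\exp\{-s\tilde I_\alpha(\rho,\cN)\}.
\end{equation}

Let $a=\spec\rho$. Take $\lambda_i=\lfloor na_i\rfloor$ for $i\ge2$, and put the remaining boxes in the first row. Then $nD(\lambda/n\|a)$ is bounded, so $\prod_ia_i^{\lambda_i}\ge1/(\poly(n)d_\lambda)$ by (F1). Let $\tau=\proj v$, where $v$ is the highest weight vector for the eigenbasis of $\rho$. By (F2),
\[
\omega\le\poly(n)\,d_\lambda^{\,s}\,(\rho^{1+s})^{\otimes n}.
\]
Together with \eqref{eq:up} and \eqref{eq:sand}, this gives $p(\mu,\nu)\le\poly(n)\,g(\mu,\nu)^se^{-ns\tilde I_\alpha(\rho,\cN)}$. Substitute this into \eqref{eq:ach} and use $\min\{1,x\}\le x^s$.
\end{proof}

\subsection{Converse}
By \eqref{eq:conv}, we need a lower bound on $\Psi_n(\lambda)$ for \emph{every} $\lambda$. Given $(s,\sigma,\eta)$, define
\[
L\triangleq\sigma^{-s}\otimes\eta^s,\qquad\tilde V\triangleq L^{-1/2}VK^{-1/2}.
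\]
By \eqref{eq:K}, $\tilde V$ is an isometry. It defines a \emph{test channel} $\tN$ with complement $\tN^c$. A \emph{test input} is a state $\rho$ that commutes with $K$, and its \emph{cost} is
\begin{equation}\label{eq:cost}
\Delta\triangleq-\Tr[\rho\log K]-\Tr[\tilde V\rho\tilde V^\dagger\log L].
\end{equation}
If $e$ is a unit eigenvector of $K$ with eigenvalue $k$, then $\langle\tilde Ve|L|\tilde Ve\rangle=1/k$. Jensen's inequality gives $\langle\tilde Ve|\log L|\tilde Ve\rangle\le-\log k$. Hence $\Delta\ge0$.

\begin{lemma}\label{lem:lower}
Let $\rho$ be a test input with $I(\rho,\tN)<R$. If $\lambda/n\to\spec\rho$ along a sequence of blocklengths, then along that sequence
\[
\limsup-\frac1n\log\Psi_n(\lambda)\le\Delta.
\]
\end{lemma}
\begin{proof}
Choose a common eigenbasis of $\rho$ and $K$ in which the eigenvalues of $\rho$ are non-increasing, and let $k_i$ be the corresponding eigenvalues of $K$. In this basis, let $v\in\cU_\lambda$ be the highest weight vector and let $\rho_n\triangleq\diag(\lambda/n)$. Put $\omega\triangleq\proj v\otimes\pi_{\cS_\lambda}$. By (F1) and (F2),
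\begin{equation}\label{eq:dom}
\omega\le\kappa\,\pi_{\cU_\lambda}\otimes\pi_{\cS_\lambda},\qquad\omega\le\kappa\,\rho_n^{\otimes n}.
\end{equation}

Fix $\delta>0$. Let $J$ be the sum of $P_\mu\otimes P_\nu$ over all pairs with
\[
\|\mu/n-\spec\tN(\rho)\|_1\le\delta,\qquad\|\nu/n-\spec\tN^c(\rho)\|_1\le\delta.
\]
For small $\delta$ and large $n$, all these pairs satisfy $g\le M/(2\kappa^2)$. This follows from (F1) and $I(\rho,\tN)<R$. Let $\ell\triangleq\Tr[\tilde V\rho\tilde V^\dagger\log L]$, and let $J'$ be the spectral projector of $L^{\otimes n}$ for the eigenvalues that are at least $e^{n(\ell-\delta)}$. Since $L$ is a product operator on $B\otimes F$, the operators $J$, $J'$ and $L^{\otimes n}$ commute.

In the product state $(\tilde V\rho_n\tilde V^\dagger)^{\otimes n}$, the projector $\one-J$ has exponentially small probability, by (F4) and $\rho_n\to\rho$. The same holds for $\one-J'$, by Hoeffding's inequality. By the second bound in \eqref{eq:dom}, the state $\tilde\omega\triangleq\tilde V^{\otimes n}\omega\tilde V^{\dagger\otimes n}$ then satisfies $\Tr[JJ'\tilde\omega]\to1$.

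Finally, $V=L^{1/2}\tilde VK^{1/2}$. Using the first bound in \eqref{eq:dom}, and then (F2),
\[
\kappa\Psi_n(\lambda)\ge\Tr\big[JV^{\otimes n}\omega V^{\dagger\otimes n}\big]
=\Big(\prod_ik_i^{\lambda_i}\Big)\Tr\big[JL^{\otimes n}\tilde\omega\big]
\ge\Big(\prod_ik_i^{\lambda_i}\Big)e^{n(\ell-\delta)}\Tr[JJ'\tilde\omega].
\]
The right side is $e^{-n(\Delta+\delta)+o(n)}$. Let $\delta\to0$.
\end{proof}

The code chooses the spectrum of the test input. We are free to choose its eigenbasis and the test channel, and the next lemma shows that this freedom is enough. We use Browder's theorem \cite{Browder,Solan}: if $\mathcal X$ is a nonempty compact convex subset of a Euclidean space and $f:[0,s_1]\times\mathcal X\to\mathcal X$ is continuous, then $\{(s,x):f(s,x)=x\}$ has a connected component whose projection to the first coordinate is all of $[0,s_1]$.

\begin{lemma}\label{lem:select}
Let $R'<R$, and let $\sigma$ be such that $E_\sigma\triangleq\sup_{s\ge0}[E_0(s,\sigma)-sR']$ is finite. For every probability vector $a_1\ge\cdots\ge a_d$, there are $s$, $\eta$ and a test input $\rho$ with
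\[
\spec\rho=a,\qquad I(\rho,\tN)<R,\qquad\Delta\le E_\sigma.
\]
\end{lemma}
\begin{proof}
Note that $E_\sigma\ge0$. Choose $\epsilon>0$ with $R_1\triangleq R'+2\epsilon<R$, and choose $s_1>E_\sigma/\epsilon$.

\emph{Step 1: A connected set of test channels.} Let $\mathcal X$ be the set of states $\eta\ge(1-e^{-\epsilon})\pi_F$. Define
\[
f(s,\eta)\triangleq e^{-\epsilon}\tN^c(\pi)+(1-e^{-\epsilon})\pi_F,
\]
where $\tN$ is the test channel of $(s,\sigma,\eta)$. This is a continuous map from $[0,s_1]\times\mathcal X$ to $\mathcal X$. By Browder's theorem, there is a compact connected set $\Gamma$ of fixed points $(s,\eta)$ that meets both $s=0$ and $s=s_1$. On $\Gamma$ we have $\eta\ge e^{-\epsilon}\tN^c(\pi)$. By operator monotonicity of the logarithm and data processing, every state $\rho$ then satisfies
\begin{equation}\label{eq:dpi}
D(\tN^c(\rho)\|\eta)\le D(\tN^c(\rho)\|\tN^c(\pi))+\epsilon\le\log d-H(\rho)+\epsilon.
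\end{equation}

\emph{Step 2: A connected set of test inputs.} Let $\hat\Gamma$ be the set of triples $(s,\eta,U)$ such that $(s,\eta)\in\Gamma$, $U$ is a unitary on $A$, and $U^\dagger KU$ is diagonal with non-increasing entries. This set is compact. Its fiber over a point of $\Gamma$ is a coset of a product of unitary groups, one for each eigenspace of $K$. So every fiber is nonempty and connected.

It follows that $\hat\Gamma$ is connected. Indeed, a partition of $\hat\Gamma$ into two nonempty closed sets cannot split a fiber. It would therefore project to a partition of $\Gamma$ into two nonempty compact sets.

To each point of $\hat\Gamma$ attach the test input $\rho=U\diag(a)U^\dagger$. The eigenvalues of $\rho$ and $K$ are ordered alike, so Chebyshev's sum inequality gives
\begin{equation}\label{eq:cheb}
\Tr[\rho\log K]\ge\frac1d\log\det K.
\end{equation}

\emph{Step 3: A bound on all of $\hat\Gamma$.} Expanding \eqref{eq:cost} and $I(\rho,\tN)$, we get
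\[
\Delta+sI(\rho,\tN)=sH(\rho)-\Tr[\rho\log K]-sD(\tN(\rho)\|\sigma)+sD(\tN^c(\rho)\|\eta).
\]
Drop the third term, which is non-positive, and apply \eqref{eq:dpi} and \eqref{eq:cheb}. The entropy $H(\rho)$ cancels, leaving
\begin{equation}\label{eq:key}
\Delta+sI(\rho,\tN)\le s\log d-\frac1d\log\det K+s\epsilon\le E_0(s,\sigma)+s\epsilon\le E_\sigma+s(R_1-\epsilon).
\end{equation}

\emph{Step 4: Choice of a point.} At $s=s_1$, \eqref{eq:key} and $\Delta\ge0$ give $I(\rho,\tN)<R_1$. At $s=0$ we have $\Delta=0$. If a point with $s=0$ has $I(\rho,\tN)\le R_1$, it meets all the requirements. Otherwise, the continuous function $I(\rho,\tN)$ takes the value $R_1$ at some point of the connected set $\hat\Gamma$. At that point, \eqref{eq:key} gives $\Delta\le E_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii) and (iii)]
For each $n$, let $\lambda^{(n)}$ minimize $\Psi_n$. Take a subsequence that attains the $\limsup$ in \eqref{eq:rel}, and a further subsequence on which $\lambda^{(n)}/n$ converges to some $a$. For any $\sigma$ with $E_\sigma<\infty$, Lemma~\ref{lem:select} supplies a test input with spectrum $a$. Lemma~\ref{lem:lower} and \eqref{eq:conv} then give $E^*(R,[\cN])\le E_\sigma$. The infimum over $\sigma$ proves (ii).

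For (iii), take $\Rcr<R'<R$. By (i), (ii) and Lemma~\ref{lem:prop}(d),
\[
\Er(R)\le E^*(R,[\cN])\le\Er(R').
\]
The function $\Er$ is $1$-Lipschitz, so we may let $R'\uparrow R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The bound in Theorem~\ref{th:main}(i) is uniform in $\cN$. This gives the inequality in (a) and the sufficiency in (b). Now let $\cN\in\cW$ have $\Rcr(\cN)<R$. Since $[\cN]\subseteq\cW$, we have $E^*(R,\cW)\le E^*(R,[\cN])=\Er(R,\cN)$. Likewise, a universally achievable function that is constant on orbits satisfies $e(\cN)\le E^*(R,[\cN])=\Er(R,\cN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ns}]
The converse above used the assistance only through \eqref{eq:nosig}, so it gives the upper bound.

For the lower bound, take the rectangular $\lambda$, leaving fewer than $d$ channel uses idle if necessary. Let $T_0$ be the sum of the $\Pi_{\mu\nu}$ with $g(\mu,\nu)\ge\kappa^2M$. Then $T_0\le G/(\kappa^2M)$. By \eqref{eq:b3} and \eqref{eq:G}, $d_\lambda^{-1}\Tr_{\bar A}T_0=\sum_\mu c_\mu P_\mu$ with $0\le c_\mu\le1/M$. Hence
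\[
T\triangleq T_0+\sum_\mu\frac{1/M-c_\mu}{1-c_\mu}\,P_\mu(\one-T_0)
\]
satisfies $T_0\le T\le\one$ and $d_\lambda^{-1}\Tr_{\bar A}T=\one/M$.

We turn this test into a code in the standard way \cite{LM}. Let $Z$ consist of $\bar A$ and a copy of the message, and set
\[
\zeta^m=\tau\otimes\Phi\otimes\proj m,\qquad
\Lambda_m=T\otimes\proj m+\frac{\one-T}{M-1}\otimes(\one-\proj m).
\]
Then $\Tr_Z[\Lambda_{m'}(\one\otimes\zeta_Z^m)]=\one/M$ for all $m$ and $m'$, so the code is non-signaling. By \eqref{eq:uprect} and the monotonicity of $\Esp$,
\[
P_e(\cC,\cN)\le\sum_{g(\mu,\nu)<\kappa^2M}p(\mu,\nu)\le\kappa^3e^{-n\Esp(r_n,\cN)},\qquad r_n\triangleq\frac1n\log(4\kappa^4M).
\]
The number $r_n$ does not depend on $\cN$, and $r_n<R''$ for large $n$.
\end{proof}

\appendices
\section{Proof of Lemma~\ref{lem:prop}}\label{app:prop}
(a) Let $\sigma_{\min}$ be the smallest eigenvalue of $\sigma$. Taking $\eta=\pi_F$ for the lower bound, and using $\eta^{-s}\ge\one$ for the upper bound, we get
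\[
s\log(d/\dim F)\le E_0(s,\sigma)\le s\log(d/\sigma_{\min}).
\]
So $E_0(s,\sigma)$ and $E_0(s)$ are locally bounded, and continuous at $s=0$. It remains to prove midpoint concavity of $E_0(s,\sigma)$ for $s>0$.

We use the matrix geometric mean $X\#Y$ \cite[Sec.~4.1]{Bhatia}. It is symmetric, and it commutes with inverses, tensor products and unitary conjugations. It equals $X^{1/2}UY^{1/2}$ for some unitary $U$. It also satisfies $\det(X\#Y)=\sqrt{\det X\det Y}$ and $V^\dagger(X\#Y)V\le(V^\dagger XV)\#(V^\dagger YV)$.

Given $(s_0,\eta_0)$ and $(s_1,\eta_1)$ with $s_0,s_1>0$, let $s=(s_0+s_1)/2$ and $Y=\eta_0^{s_0}\#\eta_1^{s_1}$. H\"older's inequality, which holds for all positive exponents, gives
\[
\|Y\|_{1/s}\le\|\eta_0^{s_0/2}\|_{2/s_0}\|\eta_1^{s_1/2}\|_{2/s_1}=1.
\]
So the state $\eta\triangleq Y^{1/s}/\Tr Y^{1/s}$ satisfies $\eta^{-s}\le Y^{-1}$. Since
\[
\sigma^s\otimes Y^{-1}=(\sigma^{s_0}\otimes\eta_0^{-s_0})\#(\sigma^{s_1}\otimes\eta_1^{-s_1}),
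\]
we obtain
\begin{equation}\label{eq:mid}
\det K(s,\sigma,\eta)\le\sqrt{\det K(s_0,\sigma,\eta_0)\det K(s_1,\sigma,\eta_1)}.
\end{equation}
This proves concavity of $E_0(s,\sigma)$, and hence of its infimum $E_0(s)$. For $s\le1$, the map $\sigma\mapsto\sigma^s$ is operator concave, while $-\log\det$ is convex and decreasing. Thus $E_0(s,\sigma)$ is a supremum of continuous convex functions of $\sigma$.

(b) The lower bound follows from \eqref{eq:sand} with $\rho=\pi$, together with $(\det K)^{1/d}\le\Tr K/d$.

For the upper bound, let $\beta=\cN(\pi)$ and $\phi=\cN^c(\pi)$. If $\beta$ is singular, we read it as an operator on its support. This choice of $\sigma$ is admissible as a limit, because moving weight $\delta$ to the kernel only multiplies $K$ by $(1-\delta)^s$. Let $\{e_i\}$ be an orthonormal eigenbasis of $K(s,\beta,\eta)$. Jensen's inequality for the vectors $Ve_i$ shows that
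\[
j_s(\eta)\triangleq\frac1d\Tr\big[\log K(s,\beta,\eta)-V^\dagger\log(\beta^s\otimes\eta^{-s})V\big]\ge0.
\]
Equality requires each $Ve_i$ to be an eigenvector of $\beta^s\otimes\eta^{-s}$. Rearranging,
\begin{equation}\label{eq:gap}
E_0(s)\le\sup_\eta\big[sI(\pi,\cN)-sD(\phi\|\eta)-j_s(\eta)\big]\le sI(\pi,\cN).
\end{equation}
The claim about $\Er$ follows because $\tilde I_\alpha\to I$ as $\alpha\to1$.

(c) By concavity, $\Rcr\le E_0(1)\le I(\pi,\cN)$. Suppose that $\Rcr=I(\pi,\cN)$. Then \eqref{eq:gap} at $s=1$ gives a sequence of states $\eta$ with $D(\phi\|\eta)\to0$ and $j_1(\eta)\to0$. This sequence converges to $\phi>0$, so $j_1(\phi)=0$. The equality condition in (b) now gives the claim.

(d) Clearly $\Esp\ge\Er$. Fix $\Rcr<R_1<R$. The maximum that defines $\Er(R_1)$ is attained at some $s^*<1$. By (a) and Sion's minimax theorem, for every $\delta>0$ there is a $\sigma$ such that
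\[
\varphi(s)\triangleq E_0(s,\sigma)-sR_1\le\Er(R_1)+\delta\qquad\text{for }0\le s\le1.
\]
Also $\varphi(s^*)\ge\Er(R_1)$. By concavity, the slope of $\varphi$ beyond $s=1$ is at most $\delta/(1-s^*)$, which is at most $R-R_1$ for small $\delta$. Then $E_0(s,\sigma)-sR\le\Er(R_1)+\delta$ for all $s\ge0$. Let $\delta\to0$, and then $R_1\uparrow R$.\hfill$\square$

\section{Calculations for the Examples}\label{app:ex}
\emph{Example~\ref{ex:ad}.} Let $X_3=\diag(1,-1)$. Then $VX_3=(X_3\otimes X_3)V$. By convexity in $\sigma$, we may take $\sigma$ diagonal. We may then take $\eta$ diagonal as well, by applying \eqref{eq:mid} with $s_0=s_1$ and $\eta_1=X_3\eta_0X_3$. For $\sigma=\diag(x_0,x_1)$ and $\eta=\diag(y_0,y_1)$,
\[
\det K=(x_0/y_0)^s\big[(1-\gamma)(x_1/y_0)^s+\gamma(x_0/y_1)^s\big].
\]
By the Gibbs variational formula, $-\frac12\log\det K$ is the minimum over $t\in[0,1]$ of
\[
\frac12D(t\|\gamma)-s\Big[\frac{1+t}2\log x_0+\frac{1-t}2\log x_1\Big]+s\Big[\Big(1-\frac t2\Big)\log y_0+\frac t2\log y_1\Big].
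\]
This expression is convex in $t$ and concave in $y$, so these two optimizations can be exchanged. Optimizing over $y$ and $x$ gives \eqref{eq:ad}.

The vector $V\ket0$ is an eigenvector of $\cN(\pi)\otimes\cN^c(\pi)^{-1}$. The vector $V\ket1$ is not, because $(1-\gamma)/(2-\gamma)<1<(1+\gamma)/\gamma$. So the range of $V$ is not invariant, and Lemma~\ref{lem:prop}(c) applies.

\emph{Example~\ref{ex:pauli}.} Here $\cN(\pi)=\diag(w)$ and $\cN^c(\pi)=\pi_F$. The function $I(\rho,\cN)$ is concave and invariant under Pauli conjugations of $\rho$, so its maximum is $I(\pi,\cN)=H(w)$.

For diagonal $\sigma$, $K=\sum_iw_i\sigma_i^sX_i\eta^{-s}X_i$. Minkowski's determinant inequality and $\det\eta\le1/4$ give
\[
\sqrt{\det K}\ge2^s\sum_iw_i\sigma_i^s\qquad\text{for every $\eta$.}
\]
The supremum of the sum over $\sigma$ is $\|w\|_{1/(1-s)}$. Conversely, for any $\sigma$ and $\eta=\pi_F$, H\"older's inequality gives
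\[
\sqrt{\det K}\le\tfrac12\Tr K=2^s\Tr[\diag(w)\sigma^s]\le2^s\|w\|_{1/(1-s)}.
\]
Hence $E_0(s)=-\log\|w\|_{1/(1-s)}=sH_{1/(1-s)}(w)$ for $0\le s\le1$. Since the largest entry of $w$ is unique, $E_0(s)=-\log w_{\max}-o(1-s)$ as $s\uparrow1$. So $\Rcr=0$, and \eqref{eq:pu} follows.

For $\rho=\pi$, the state $\theta$ has two nonzero eigenvalues, both equal to $1/2$. Thus $\theta^\alpha=2^{1-\alpha}\theta$, and
\[
\sup_\sigma\Tr\big[\theta^\alpha(\pi\otimes\sigma)^{1-\alpha}\big]=\sup_\sigma\Tr\big[\diag(w)\sigma^{1-\alpha}\big]=\|w\|_{1/\alpha}.
\]
This gives $I_{1/(1+s)}(\pi,\cN)=H_{1+s}(w)$, and hence \eqref{eq:pk}.

\end{document}
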